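\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{slashed}
\allowdisplaybreaks[3]
\newcommand{\eb}{\bar\epsilon}
\newcommand{\Bt}{\tilde B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}

\title{Next-to-leading-order relations for the twist-3 tensor-polarized
distribution function $f_{LT}$ of a spin-1 hadron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tensor-polarized spin-1 hadron has a twist-2 quark distribution $f_{1LL}$
and a twist-3 one $f_{LT}$. Their twist-2 parts obey a Wandzura-Wilczek
(WW)-like relation and a Burkhardt-Cottingham (BC)-like sum rule, which were
recently derived with local operators. However, deep inelastic scattering
measures $f_{LT}$ only at tree level, and the radiative corrections to the
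twist-3 terms have not been available. In this work, the operator product
expansion is carried to one loop in the flavor-nonsinglet channel, keeping
the quark-gluon operators of every spin. The structure function $F_{LT}$ is
found to be $f_{LT}$ convoluted with the ordinary coefficient function of
$F_2$, plus a three-parton term whose kernel is given in closed form. This
yields the WW-like relation and the BC-like sum rule between observables at
next-to-leading order, with their dynamical twist-3 terms. The correction to
the lowest twist-3 moment is 31--36\% for $\alpha_s=0.3$. The BC-like sum
rule for the full quark-plus-antiquark distribution is not preserved by
evolution.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Deep inelastic scattering (DIS) from a spin-1 target involves four structure
functions $b_1,\dots,b_4$ which have no counterpart in the nucleon
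\cite{HJM}. They will be studied with a tensor-polarized deuteron at the
Thomas Jefferson National Accelerator Facility (JLab) \cite{Poudel}. Since
$Q^2$ is only a few GeV$^2$ there, twist-3 terms and radiative corrections
should be considered together.

The tensor-polarized parton distribution functions (PDFs) were classified in
Refs.\,\cite{BM,KS20}. Kumano and Song \cite{KS21} expressed the twist-3 PDF
$f_{LT}$ by the twist-2 one $f_{1LL}$ and three-parton correlations.
Dropping the latter gives analogues of the Wandzura-Wilczek (WW) relation
\cite{WW} and the Burkhardt-Cottingham (BC) sum rule \cite{BC}. Kumano and
Kuroki derived these relations from local operators \cite{KK} and used them
to estimate $f_{LT}$ of the deuteron \cite{KKnum}. The connection between
$f_{LT}$ and the cross section is known at tree level \cite{Ma,Zhao}. The
twist-2 parts of $b_1,\dots,b_4$ were obtained with target-mass effects by
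Detmold \cite{Detmold}. Recently, Pascalutsa and Vanderhaeghen put his
relations in a WW form and derived dispersive sum rules \cite{PV}. None of
these works includes radiative corrections to the twist-3 operators.

For the nucleon function $g_2$, such corrections were calculated by Ji, Lu,
Osborne, and Song in the nonsinglet channel \cite{JLOS}, and the gluon
contribution is given in Ref.\,\cite{BKM}. There are also one-loop twist-3
results for quasidistributions \cite{BJV} and for hyperon production in
$e^+e^-$ annihilation \cite{Gamberg}. The result of Ref.\,\cite{JLOS} is
the closest to the present one, but it cannot simply be taken over. The
one-loop Compton amplitude contains two functions, called $t$ and $s$ below.
The antisymmetric part of the hadron tensor, which contains $g_2$, determines
their difference. Tensor polarization appears in the symmetric part and
requires their sum.

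In this work, $t$ and $s$ are calculated separately, and the relations of
Ref.\,\cite{KK} are extended to next-to-leading order (NLO) with their
dynamical twist-3 terms. We use the standard operator product expansion
(OPE) for massless quarks and neglect $M^2/Q^2$ corrections. All one-loop
graphs with both photons on the open quark line are included, so that the
result is complete for the flavor-nonsinglet part. The distributions and
structure functions are defined in Section~\ref{sec:pdf}. The coefficient
function is calculated in Section~\ref{sec:ope}, and the NLO relations are
derived in Section~\ref{sec:rel}. Section~\ref{sec:sum} is a summary.

\section{Tensor-polarized distributions and structure functions of a spin-1 hadron}
\label{sec:pdf}

Let the hadron momentum $P$ and the photon momentum $q$ lie in the plane of
two lightcone vectors with $n\cdot\bar n=1$. The subscript $T$ denotes
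components orthogonal to this plane, and $e$ is a transverse vector. For a
hadron of mass $M$, the polarization tensor satisfies \cite{BM,KK}
\begin{align}
n_\mu n_\nu T^{\mu\nu}=\frac{2(P\cdot n)^2}{3M^2}S_{LL},\qquad
n_\mu e_\nu T^{\mu\nu}=\frac{P\cdot n}{2M}\,e\cdot S_{LT}.
\label{eq:T}
\end{align}
Writing $\langle\cdots\rangle_P$ for the tensor-polarized part of a forward
matrix element, the PDFs are defined up to twist 3 by
\begin{align}
\big\langle\bar\psi\gamma^\sigma(in\cdot D)^{N-1}\psi\big\rangle_P
=2(P\cdot n)^N\int_{-1}^1dx\,x^{N-1}
\Big[S_{LL}\bar n^\sigma f_{1LL}(x)+\frac{M}{P\cdot n}S_{LT}^\sigma f_{LT}(x)\Big].
\label{eq:pdf}
\end{align}
The quark-plus-antiquark combination is $f^+(x)=f(x)-f(-x)$. The WW-like
relation of Refs.\,\cite{KS21,KK} is
\begin{align}
f_{LT}^+(x)=\frac32\int_x^1\frac{dy}{y}f_{1LL}^+(y)+f_{LT}^{+\,\rm(HT)}(x).
\label{eq:ww0}
\end{align}
If the higher-twist (HT) term is dropped, it gives the BC-like sum rule
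$\int_0^1dx\,(\frac23f_{LT}^+-f_{1LL}^+)=0$.

Beyond tree level, the full set of twist-3 operators is needed. After the
equations of motion are used, a chiral-even quark operator contributing at
order $1/Q$ has one transverse derivative between the good components of the
fields \cite{ET,EFP}. Up to total derivatives, a basis is formed by
\begin{align}
O^\sigma_{jk}=\bar\psi\,\slashed n\gamma_T^\sigma\,(in\cdot D)^j\,
i\slashed D_T\,(in\cdot D)^k\psi ,\qquad j,k\ge0,
\end{align}
and their Hermitian conjugates. We define a three-parton distribution by
\begin{align}
\big\langle O^\sigma_{jk}+O^{\sigma\dagger}_{jk}\big\rangle_P
=4M(P\cdot n)^{j+k+1}S_{LT}^\sigma\int dx_1dx_2\,x_1^jx_2^k\,\cD(x_1,x_2),
\qquad \cG=x_g\cD,\quad x_g=x_1-x_2 .
\end{align}
The factor $x_g$ produces the commutator $[in\cdot D,iD_T]$, so $\cG$ is a
correlation of two quark fields and the gluon field strength. Its
antisymmetric and symmetric parts correspond, up to normalization, to
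$F_{G,LT}$ and $G_{G,LT}$ of Ref.\,\cite{KS21}.

Two known constraints \cite{KS21,KS22} are needed in this notation. Let
$h_m$ be the sum of all monomials of degree $m$ in its arguments, with
$h_m=0$ for $m<0$. The Dirac equation gives
$2\bar\psi\gamma_T^\sigma(in\cdot D)^{N-1}\psi
=O^\sigma_{N-2,0}+O^{\sigma\dagger}_{N-2,0}$. Next, the matrix element of
$\bar\psi\slashed n(in\cdot D)^{N-1}\psi$ is proportional to
$n_\mu n_\nu T^{\mu\nu}(P\cdot n)^{N-2}$ for any lightlike $n$. We vary it by
$n\to n+e$ and use Eq.\,(\ref{eq:T}). The two results are, for $N\ge2$,
\begin{align}
\int_{-1}^1dx\,x^{N-1}f_{LT}&=\int dx_1dx_2\,x_1^{N-2}\,\cD,
\label{eq:eom}\\
\frac32\int_{-1}^1dx\,x^{N-1}f_{1LL}
&=\int dx_1dx_2\,\big[x_1^{N-2}+h_{N-2}(x_1,x_2)\big]\cD .
\label{eq:lir}
\end{align}
Subtracting $1/N$ times the second from the first gives
Eq.\,(\ref{eq:ww0}) with
\begin{align}
\int_{-1}^1dx\,x^{N-1}f_{LT}^{\rm(HT)}
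=\frac1N\int dx_1dx_2\,h_{N-3}(x_1,x_1,x_2)\,\cG .
\label{eq:ht}
\end{align}
No coefficient in these identities depends on the spacetime dimension.
They therefore hold for $\overline{\rm MS}$ operators.

With $x=Q^2/(2P\cdot q)$ and $\hat P=P+q/(2x)$, the tensor-polarized part of
the hadron tensor is written up to order $1/Q$ as
\begin{align}
W^{\mu\nu}={}&S_{LL}\Big[\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)F_{1LL}
+\frac{2x\hat P^\mu\hat P^\nu}{P\cdot q}F_{LL}\Big]
+\frac{2xM}{P\cdot q}\big(S_{LT}^\mu\hat P^\nu+S_{LT}^\nu\hat P^\mu\big)F_{LT}
+S_{TT}^{\mu\nu}F_{TT}.
\end{align}
At large $Q^2$, $F_{LL}$ is proportional to $b_2/x$ and $F_{LT}$ to
$(b_2-2b_3-b_4)/x$ \cite{PV}. The tree-level results are
$F_{LL}=\frac12\sum_qe_q^2f^+_{1LL}$ and
$F_{LT}=\frac12\sum_qe_q^2f^+_{LT}$ \cite{Ma,Zhao}, where the flavor label
of the distributions is suppressed. The function $F_{LL}$ is the analogue of
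$F_2/(2x)$, and it has the same coefficient function $C_2$. With
$a_s=\alpha_s/(4\pi)$ and $L=\ln(Q^2/\mu^2)$, the moments of $C_2$ are
$1+a_sc_N$, where \cite{BBDM}
\begin{align}
\frac{c_N}{C_F}={}&2S_1^2-2S_2+3S_1-\frac{2S_1}{N(N+1)}+\frac3N+\frac4{N+1}
+\frac2{N^2}-9-L\Big[4S_1-3-\frac2{N(N+1)}\Big]
\label{eq:cN}
\end{align}
and $S_m=S_m(N)=\sum_{k=1}^Nk^{-m}$.

\section{Operator product expansion at one loop}
\label{sec:ope}

\subsection{Matching on a quark-gluon state}

Define $p=x(P\cdot n)\bar n$, so that
$e_\mu p_\nu W^{\mu\nu}=xM\,e\cdot S_{LT}\,F_{LT}$. In this section we set
$Q=1$ and rescale $n$ so that $n=q+p$ and $2p\cdot n=1$. A bar on a number
means $\bar a=1-a$. The dimension is $d=4-2\epsilon$, and
$\eb=1-\epsilon$.

The coefficients do not depend on the target. We obtain them from forward
Compton scattering in which a quark of momentum $bp$ and a gluon of momentum
$cp$ turn into a quark of momentum $ap$, with $c=a-b$. The gluon is treated
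as a transverse background field $A$, which includes the coupling and the
color matrix \cite{Abbott,BB89}. The spinors satisfy
$\slashed pu=\bar u\slashed p=0$. When the gluon is attached to an external
leg, the Dirac equation replaces the spinor by \cite{Qiu}
\begin{align}
\delta u=-\frac1a\,\slashed n\slashed Au,\qquad
\delta\bar u=-\frac1b\,\bar u\slashed A\slashed n .
\end{align}
In any dimension there are only two structures,
\begin{align}
X=\bar u\,\slashed e\slashed n\slashed A\,u,\qquad
Y=\bar u\,\slashed A\slashed n\slashed e\,u .
\end{align}
Apart from a common factor, the matrix elements of $e_\sigma O^\sigma_{jk}$
and $e_\sigma O^{\sigma\dagger}_{jk}$ are $a^jb^kX$ and $a^kb^jY$. These are
linearly independent, so this one amplitude determines every coefficient.

Let $\cT=t(a,b)X+s(a,b)Y$ be the sum of the graphs in which the quark line
first absorbs the photon at the vertex $\slashed p$ and then emits it at the
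vertex $\slashed e$. We take the quark propagator to be $1/\slashed k$ and
the background vertex to be $-\slashed A$. At tree level,
\begin{align}
\cT^{(0)}=\bar u\,\slashed e\,\frac1{\slashed q+a\slashed p}\,\slashed p\,\delta u
=\frac{X}{a\bar a}.
\end{align}
Interchanging the two vertices gives the Hermitian conjugate,
$t(b,a)Y+s(b,a)X$. The symmetric and antisymmetric parts of the Compton
tensor are therefore governed by
\begin{align}
C(a,b)=t(a,b)+s(b,a),\qquad C^-(a,b)=t(a,b)-s(b,a),
\end{align}
respectively. In particular, the symmetric part is $C(a,b)X+C(b,a)Y$, and
the monomial $a^jb^k$ in $C$ multiplies $O_{jk}+O_{jk}^\dagger$.

Let $C_N$ be the part of $C$ of degree $N-2$. The crossed graphs,
$q\to-q$, cancel the terms with odd $N$. The usual dispersion relation then
gives
\begin{align}
\int_0^1dx\,x^{N-1}F_{LT}=\frac12\sum_qe_q^2\int dx_1dx_2\,
C_N(x_1,x_2)\,\cD(x_1,x_2),\qquad N=2,4,\dots,
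\label{eq:mom}
\end{align}
where $C_N=x_1^{N-2}+a_sC_N^{(1)}$. The normalization is fixed by the tree
result and Eq.\,(\ref{eq:eom}). Loop corrections to the partonic matrix
elements of the operators are scaleless, and the tree coefficient does not
depend on $\epsilon$. Hence the $\overline{\rm MS}$ coefficient is the
one-loop amplitude with its pole removed.

\subsection{One-loop graphs}

We use the background Feynman gauge. Each graph carries the factor
$a_s\int_l$, with
$\int_l=e^{\epsilon(\gamma_E-L)}\int d^dl/(i\pi^{d/2})$, and a gluon
propagator $g_{\alpha\beta}/k^2$. The quark momentum in the loop is written
as $l=-zn+vp+l_T$, and we set $w=l_T^2$ and $r=l+q$. All denominators have
the form
\begin{align}
K_\xi=(l-\xi p)^2=w-z(v-\xi),\qquad
E_\eta=(r+\eta p)^2=w+\bar z(v-1+\eta).
\end{align}
The color factor is $C_F$ if the background gluon is attached outside the
loop. It is $\kappa_q=-1/(2N_c)$ if the gluon is attached to a quark in the
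loop, and $\kappa_g=N_c/2$ if it is attached to the loop gluon. Note that
$\kappa_q+\kappa_g=C_F$. In the last case, the gluon propagator is replaced
by
\begin{align}
\frac{2\,l\cdot A\,g_{\alpha\beta}-2c\,(p_\alpha A_\beta-A_\alpha p_\beta)}{K_aK_b},
\label{eq:gluon}
\end{align}
where $\beta$ is the vertex at which the loop gluon is emitted.

Integrating over $v$ by residues and then over $l_T$ gives, for the
numerators $\phi$ which occur below,
\begin{align}
&\int_l\frac{\phi(z,v,w)}{K_\xi E_\eta}
=B(y)\,\big\langle\phi(z,\xi+\bar z\bar y,z\bar z\bar y)\big\rangle,
\qquad y=\xi+\eta,
\label{eq:master}\\
&B(y)=e^{\epsilon(\gamma_E-L)}\frac{\Gamma(\epsilon)\Gamma(\eb)^2}{\Gamma(2\eb)}\,\bar y^{-\epsilon}
=\frac{e^{-\epsilon L}\,\bar y^{-\epsilon}}{\epsilon(1-2\epsilon)}\big[1+O(\epsilon^2)\big].
\end{align}
Here $\langle\cdots\rangle$ is the average over $0<z<1$ with the weight
$(z\bar z)^{-\epsilon}$. We need only $\langle z\rangle=1/2$,
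$\langle\bar z/z\rangle=-\eb/\epsilon$, and
$\langle\bar z^2/z\rangle=-\eb/\epsilon-1/2$. A factor $w$ turns $B$ into
$\Bt(y)=\bar yB(y)$.

We denote divided differences by
$f[y_0,y_1]=[f(y_0)-f(y_1)]/(y_0-y_1)$,
$f[y_0,y_1,y_2]=(f[y_0,y_1]-f[y_1,y_2])/(y_0-y_2)$, and so on, with repeated
arguments understood as limits. Because $K_\xi$ is linear in $\xi$,
\begin{align}
\frac1{K_{\xi_0}\cdots K_{\xi_m}}=\frac1{(-z)^m}\,\frac1K[\xi_0,\dots,\xi_m],
\label{eq:pf}
\end{align}
and the same holds for $E_\eta$ with $\bar z$ in place of $z$.
Equations (\ref{eq:master}) and (\ref{eq:pf}) evaluate every integral.

For the Dirac algebra, let $\Pi_+=\slashed p\slashed n$ and
$\Pi_-=\slashed n\slashed p$. An arrow denotes the average
$l_T^\mu l_T^\nu\to wg_T^{\mu\nu}/(2\eb)$, with odd powers of $l_T$ dropped.
The two quark propagators next to the vertex $\slashed p$ have the numerator
\begin{align}
R=\slashed r\slashed p\slashed l
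=-z\bar z\,\slashed n-w\,\slashed p+\slashed l_T(\bar z\Pi_--z\Pi_+).
\end{align}
Now attach the background gluon to either propagator, and let $l$ be the
momentum after its absorption. Using
$\slashed k\slashed A\slashed k=2k\cdot A\,\slashed k-k^2\slashed A$, the sum
of the two insertions is
\begin{align}
\mathcal M=-\frac{2\,l\cdot A\,R}{K_cE_0}\Big(\frac1{K_0}+\frac1{E_{-c}}\Big)
+\frac{\slashed r\slashed p\slashed A}{K_0E_0}
+\frac{\slashed A\slashed p\slashed l}{K_cE_{-c}} .
\label{eq:M}
\end{align}
The correction to the vertex $\slashed p$ requires
\begin{align}
&\gamma^\alpha R\gamma_\alpha\to2\eb\,(z\bar z\slashed n+w\slashed p),\qquad
2\,l\cdot A\,\gamma^\alpha R\gamma_\alpha u\to-\frac{2(\bar z+\epsilon z)w}{\eb}\slashed Au,
\nonumber\\
&\gamma^\alpha\slashed r\slashed p\slashed A\gamma_\alpha u\to-2\bar z\slashed Au,\qquad
\gamma^\alpha\slashed A\slashed p\slashed l\gamma_\alpha u\to-2\epsilon z\slashed Au,\qquad
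\slashed pR\slashed Au\to-z\bar z\slashed Au .
\end{align}
The correction to the vertex $\slashed e$ and the box require
\begin{align}
&\slashed l\slashed e\slashed r\to\slashed e\Big[\frac{\epsilon w}{\eb}-z\bar v\,\Pi_--\bar zv\,\Pi_+\Big],\qquad
\slashed l\slashed eR\to\slashed e\Big[w\Big(\frac{\epsilon\bar z}{\eb}-z\Big)\Pi_-
+z\Big(\bar zv-\frac{\epsilon w}{\eb}\Big)\Pi_+\Big],
\nonumber\\
&2\,l\cdot A\;\bar u\slashed l\slashed eRu\to\frac{zw}{\eb}(\bar zY-zX),\qquad
\bar u\slashed l\slashed e\slashed A\slashed p\slashed lu\to-z^2X,\qquad
\bar u\slashed A\slashed eRu\to z\bar zY .
\end{align}
The remaining contraction is
$\gamma^\alpha\slashed e\,\Pi_\pm\gamma_\alpha=2\slashed e(\epsilon\Pi_\pm-\Pi_\mp)$.
Between $\bar u$ and $u$, it acts as $X\mapsto2(\epsilon X-Y)$ and
$Y\mapsto2(\epsilon Y-X)$. It maps $\bar zY-zX$ to
\begin{align}
U=2(z+\epsilon\bar z)Y-2(\bar z+\epsilon z)X .
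\end{align}

The graphs fall into seven groups. Since $\slashed pu=0$, the self-energy
and the correction to the vertex $\slashed e$ contribute only when the
background gluon is on the incoming leg. Together with the correction to the
vertex $\slashed p$ for the same attachment, they give
\begin{align}
\cT_1&=\frac{2C_FX}{a\bar a}\int_l\frac1{K_aE_0}
\Big[-\eb\bar z+\frac{\bar zv-\epsilon z\bar v-\epsilon w}{K_0}+\frac{\eb w}{K_0}\Big]
=\frac{C_FX}{a\bar a}\Big\{-\eb B(a)+\frac{2\eb}{\epsilon}B[0,a]+3\epsilon\Bt[0,a]\Big\}.
\end{align}
In the other corrections to the vertex $\slashed p$, the background gluon is
attached after the loop ($\cT_2$), to a quark in the loop ($\cT_3$), or to
the loop gluon ($\cT_4$):
\begin{align}
\cT_2&=C_F\Big(\frac X{\bar a}-\frac Yb\Big)\int_l\frac{2\eb z\bar z}{K_bK_0E_0}
=-C_F\,\eb\Big(\frac X{\bar a}-\frac Yb\Big)B[0,b],
\\
\cT_3&=-\frac{\kappa_qX}{\bar a}\int_l\frac2{K_a}
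\Big[\frac{(\bar z+\epsilon z)w}{\eb K_cE_0}\Big(\frac1{K_0}+\frac1{E_{-c}}\Big)
-\frac{\bar z}{K_0E_0}-\frac{\epsilon z}{K_cE_{-c}}\Big]
\nonumber\\
&=\frac{\kappa_qX}{\bar a}\Big\{\frac{2+\epsilon}{\epsilon}\Bt[0,a,c]
-\frac{1+\epsilon}{\eb}\,\frac{\Bt[a,c]-\Bt[0,b]}{c}
+\frac{2\eb}{\epsilon}B[0,a]-2\epsilon B[0,b]\Big\},
\\
\cT_4&=\frac{2\kappa_gX}{\bar a}\int_l\frac{(\bar z+\epsilon z)w/\eb-cz\bar z}{K_aK_bK_0E_0}
=\frac{\kappa_gX}{\bar a}\Big\{-\frac{2+\epsilon}{\epsilon}\Bt[0,a,b]
+\frac{2\eb}{\epsilon}\,c\,B[0,a,b]\Big\}.
\end{align}
In the box graphs, it is attached to an external leg ($\cT_5$), to one of
the three quark propagators ($\cT_6$), or to the loop gluon ($\cT_7$). The
term proportional to $c$ in Eq.\,(\ref{eq:gluon}) vanishes here between the
spinors. With $Z=(2+\epsilon)X/\epsilon-Y$, we find
\begin{align}
\cT_5&=-2C_F\int_l\frac1{K_0^2E_0}\Big[\frac Xa\,\frac{\epsilon^2w/\eb-z\bar zv}{K_a}
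+\frac Yb\,\frac{\epsilon z\bar zv+zw-\epsilon(\bar z+\epsilon z)w/\eb}{K_b}\Big]
\nonumber\\
&=-C_F\frac Xa\Big((1-2\epsilon)\Bt+\frac{2\eb}{\epsilon}B\Big)[0,0,a]
-C_F\frac Yb\big(3\Bt-2\eb B\big)[0,0,b],
\\
\cT_6&=\kappa_q\int_l\frac{zU}{K_aK_0K_c}\Big[\frac1{E_{-c}}
-\frac w{\eb}\Big(\frac1{K_0E_0}+\frac1{K_cE_{-c}}+\frac1{E_0E_{-c}}\Big)\Big]
\nonumber\\
&=\kappa_q\Big\{\Big(\frac{2\eb}{\epsilon}X+2\epsilon(Y-X)\Big)B[0,b,-c]
+Z\big(\Bt[0,0,a,c]+\Bt[0,0,b,-c]\big)
\nonumber\\
&\hspace{1.2cm}+\frac{1+\epsilon}{\eb}(Y-X)\,\frac{\Bt[0,a,c]-\Bt[0,b,-c]}{c}\Big\},
\\
\cT_7&=\kappa_g\int_l\frac{zwU}{\eb K_aK_bK_0^2E_0}=-\kappa_gZ\,\Bt[0,0,a,b].
\end{align}

\subsection{Coefficient function}

The expansion in $\epsilon$ involves two functions,
\begin{align}
\lambda(y)=-\ln\bar y=\sum_{k\ge1}\frac{y^k}{k},\qquad
H(y)=\lambda^2+(4-2L)\lambda=\sum_{k\ge1}H_ky^k,\qquad
H_k=\frac{2S_1(k-1)+4-2L}{k}.
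\end{align}
Divided differences of order at least one remove the constant in $B$, and
those of order at least two remove the linear function in $\Bt$. Inside
them, we may therefore substitute
\begin{align}
B\to\lambda,\qquad \frac{2\eb}{\epsilon}B\to H-2\lambda,\qquad
\Bt\to\bar y\lambda,\qquad \frac{2+\epsilon}{\epsilon}\Bt\to\bar y(H+\lambda).
\end{align}
The two remaining terms are $\eb B(a)\to1-L+\lambda(a)$ and
$3\epsilon\Bt[0,a]\to-3$. These rules give the finite part, and the pole is
restored by $L\to L-1/\epsilon$. We also use the product rule and two
telescoping identities,
\begin{align}
(\bar yf)[y_0,\dots,y_m]&=\bar y_m\,f[y_0,\dots,y_m]-f[y_0,\dots,y_{m-1}],
\nonumber\\
f[a,c]-f[0,b]&=c\,\big(f[0,a,b]+f[0,a,c]\big),
\nonumber\\
f[0,a,c]-f[0,b,-c]&=c\,\big(f[0,0,a,b]+f[0,0,a,c]+f[0,0,b,-c]\big).
\end{align}

By the last identity, the coefficient of $Y$ in $\cT_6+\cT_7$ is
$(\kappa_q+\kappa_g)(\bar y\lambda)[0,0,a,b]$. Adding $\cT_2$ and $\cT_5$,
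we obtain
\begin{align}
s^{(1)}(b,a)=C_F\Big\{\frac{4\lambda[0,a]-\lambda[0,0,a]}{a}
+\lambda[0,0,a,b]-\lambda[0,a,b]\Big\}.
\label{eq:s}
\end{align}
The contributions of $\cT_3+\cT_6$ and of $\cT_4+\cT_7$ to $C$ are
\begin{align}
&\kappa_q\Big\{J+H[0,0,a,c]+H[0,0,b,-c]-\frac{H[0,c]}{\bar a}-2\lambda[0,b,-c]\Big\},
\qquad
\kappa_g\Big\{J+\frac{2\lambda[0,b]}{\bar a}-H[0,0,a,b]\Big\},
\end{align}
where $J=\{(H-2\lambda)[0,a]+\lambda[0,b]\}/\bar a-\lambda[0,a,b]$. Combining
$C_FJ$ with $\cT_1+\cT_2+\cT_5$ gives the one-loop coefficient function
\begin{align}
C^{(1)}(a,b)={}&C_F\Big\{\frac{L-4-\lambda(a)+(1+a)(H-2\lambda)[0,a]}{a\bar a}
+\frac{5\lambda[0,a]-H[0,0,a]}{a}-\lambda[0,a,b]\Big\}
\nonumber\\
&+\kappa_g\Big\{\frac{2\lambda[0,b]}{\bar a}-H[0,0,a,b]\Big\}
+\kappa_q\Big\{H[0,0,a,c]+H[0,0,b,-c]-\frac{H[0,c]}{\bar a}-2\lambda[0,b,-c]\Big\}.
\label{eq:C1}
\end{align}

The moments follow because the $m$-th divided difference of $y^k$ is
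$h_{k-m}$. At $a=b$, the coefficients of $a^{N-2}$ in the last two braces are
$2S_1(N-1)-(N-1)H_{N+1}$ and $2H_{N+1}-H_1-2/N$. They are equal, as gauge
invariance requires for a constant background field. Using
$\sum_{k=1}^N2S_1(k-1)/k=S_1^2-S_2$ in the first brace, we find
$C_N^{(1)}(a,a)=c_Na^{N-2}$, with precisely the $c_N$ of
Eq.\,(\ref{eq:cN}). Subtracting this diagonal value from
Eq.\,(\ref{eq:C1}) gives
\begin{align}
C^{(1)}_N(a,b)={}&c_N\,a^{N-2}+c\,\cR_N(a,b),
\label{eq:split}\\
\cR_N(a,b)={}&\Big(\frac{C_F}{N}+\kappa_gH_{N+1}\Big)h_{N-3}(a,a,b)
-\sum_{k=2}^{N-1}a^{N-1-k}\Big[\frac{2\kappa_g}{k}h_{k-2}(a,b)+\kappa_qH_kc^{k-2}\Big]
\nonumber\\
&+\kappa_qH_{N+1}h_{N-3}(a,c)
+\kappa_q\Big(\frac2N-H_{N+1}\Big)\big[h_{N-3}(a,b)+h_{N-3}(b,-c)\big].
\label{eq:RN}
\end{align}
By Eqs.\,(\ref{eq:eom}) and (\ref{eq:ht}), the total weight of $\cG$ in the
twist-3 part of Eq.\,(\ref{eq:mom}) is
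\begin{align}
\frac{1+a_sc_N}{N}\,h_{N-3}(x_1,x_1,x_2)+a_s\cR_N(x_1,x_2).
\label{eq:w3}
\end{align}

Besides the recovery of $c_N$, there are two independent checks. The first
is the scale dependence. For $N=3$, Eq.\,(\ref{eq:w3}) equals
\begin{align}
\frac13\Big\{1+a_s\Big[\frac{27}4N_c-\frac{22}3C_F-L\Big(3N_c-\frac13C_F\Big)\Big]\Big\},
\label{eq:N3}
\end{align}
which contains the known twist-3 anomalous dimension \cite{BB99}. For large
$N_c$ and any $N$, the coefficient of $-a_sL$ in Eq.\,(\ref{eq:w3}) is the
tree weight times $2N_c[S_1(N)-\frac14-\frac1{2N}]$. This is the result of
Ali, Braun, and Hiller \cite{ABH}.

The second check is the $g_2$ combination $C^-=C-2s(b,a)$. Its one-loop parts
symmetric and antisymmetric under $a\leftrightarrow b$ agree with those of
$M_1(a,b)/(2ab)$ and $M_2(a,b)/(2ab)$, respectively, in Eqs.\,(32) and (33)
of Ref.\,\cite{JLOS}. The agreement holds for both the poles and the finite
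terms, noting that $\epsilon$ there is twice ours. For example,
Eq.\,(\ref{eq:s}) changes $-\frac{22}3C_F$ in Eq.\,(\ref{eq:N3}) into their
value $-\frac{29}3C_F$.

The difference between the two channels turns out to be simple. The part of
Eq.\,(\ref{eq:s}) of degree $N-2$ is
\begin{align}
C_F\Big[\Big(\frac4N-\frac1{N+1}\Big)a^{N-2}-\frac{h_{N-2}(a,b)}{N(N+1)}\Big].
\end{align}
According to Eqs.\,(\ref{eq:eom}) and (\ref{eq:lir}), it involves only
$f_{LT}$ and $f_{1LL}$. Thus, the terms which cannot be reduced to
two-parton distributions have the same one-loop kernel in $F_{LT}$ as in
$g_2$.

\section{WW-like relation and BC-like sum rule at next-to-leading order}
\label{sec:rel}

To invert the moments, let $\delta[y_0,y_1,y_2]$ be the second divided
difference of $\delta(x-y)$ with respect to $y$, and introduce a density for
the coefficients $H_k$:
\begin{align}
\int dx\,x^{N-1}\delta[y_0,y_1,y_2]=h_{N-3}(y_0,y_1,y_2),\qquad
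H_k=\int_0^1dz\,z^{k-1}\chi(z),\qquad \chi(z)=4-2L+2\ln\frac z{\bar z}.
\end{align}
Then Eq.\,(\ref{eq:ht}) reads
\begin{align}
f_{LT}^{\rm(HT)}(x)=\int dx_1dx_2\,\cG(x_1,x_2)\int_0^1dz\,z^2\,\delta[zx_1,zx_1,zx_2].
\label{eq:htx}
\end{align}
In the same way, Eq.\,(\ref{eq:RN}) is, term by term, the $N$-th moment of
\begin{align}
\rho(x;x_1,x_2)=\int_0^1dz\,\Big\{&z^2(C_F+\kappa_gz\chi)\,\delta[zx_1,zx_1,zx_2]
-2\kappa_gz\,\delta[x_1,zx_1,zx_2]
\nonumber\\
&+\kappa_qz\chi\,\big(z^2\delta[0,zx_1,zx_g]-\delta[0,x_1,zx_g]\big)
\nonumber\\
&+\kappa_qz^2(2-z\chi)\big(\delta[0,zx_1,zx_2]+\delta[0,zx_2,-zx_g]\big)\Big\}.
\label{eq:rho}
\end{align}
We write $\rho^+(x)=\rho(x)-\rho(-x)$. The even moments determine $xF_{LT}$
on $0<x\le1$, so Eqs.\,(\ref{eq:mom}) and (\ref{eq:split}) give
\begin{align}
F_{LT}=\frac12\sum_qe_q^2\Big[C_2\otimes f^+_{LT}
+a_s\int dx_1dx_2\,\rho^+\,\cG\Big],
\label{eq:FLT}
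\end{align}
where $\otimes$ is the Mellin convolution.

We now insert Eq.\,(\ref{eq:ww0}). Since Mellin convolutions commute and
$F_{LL}=\frac12\sum_qe_q^2\,C_2\otimes f^+_{1LL}$, we obtain
\begin{align}
F_{LT}(x)=\frac32\int_x^1\frac{dy}{y}F_{LL}(y)
+\frac12\sum_qe_q^2\Big[\big(C_2\otimes f_{LT}^{+\,\rm(HT)}\big)(x)
+a_s\int dx_1dx_2\,\rho^+(x;x_1,x_2)\,\cG(x_1,x_2)\Big].
\label{eq:WW}
\end{align}
This is the WW-like relation at NLO. Its first term is built from $b_2$
rather than $b_1$, in agreement with the twist-2 analysis of
Refs.\,\cite{Detmold,PV}. The second term is the full nonsinglet deviation
through order $\alpha_s$. At $\alpha_s=0$, Eq.\,(\ref{eq:WW}) reduces to the
relation of Refs.\,\cite{KS21,KK}.

The weight (\ref{eq:w3}) vanishes for $N=2$, so that
$\int_0^1dx\,x\,(F_{LT}-\frac34F_{LL})=0$ also holds at NLO. The lowest
moment sensitive to $\cG$ is $N=4$. For $\mu=Q$, we have
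$c_4=\frac{91}{20}C_F$ and
\begin{align}
\cR_4=\frac{C_F}{4}(2x_1+x_2)+\kappa_g\Big(\frac85x_1+\frac{29}{30}x_2\Big)
-\kappa_q\Big(\frac{31}{15}x_1+\frac{27}{10}x_2\Big).
\end{align}
Therefore,
\begin{align}
\int_0^1dx\,x^3\Big(F_{LT}-\frac38F_{LL}\Big)=\frac18\sum_qe_q^2\int dx_1dx_2\,\cG\,
\Big\{&2x_1\Big[1+a_s\Big(\frac{11}3N_c+\frac{17}{12}C_F\Big)\Big]
\nonumber\\
&+x_2\Big[1+a_s\Big(\frac{22}3N_c-\frac{21}4C_F\Big)\Big]\Big\}.
\end{align}
For $N_c=3$, the two corrections are $\frac{116}9a_s$ and $15a_s$, which are
31\% and 36\% at $\alpha_s=0.3$. The corresponding twist-2 correction is
$\frac{91}{15}a_s$, or 14\%. The two coefficients differ even at large
$N_c$. At NLO, the deviation from the WW-like relation is thus not
determined by $f_{LT}$ alone.

Next, we integrate Eq.\,(\ref{eq:WW}) over $0<x<1$. This step goes beyond
the local OPE, and it needs two conditions. The function $F_{LL}$ must be
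integrable, and the $x$ integral must commute with those over $x_1$ and
$x_2$. The latter holds, for example, if $\cG$ is smooth and vanishes near
the lines $x_1=0$, $x_2=0$, and $x_g=0$. Since $c_1=0$, the convolution with
$C_2$ does not change the integral. In Eqs.\,(\ref{eq:htx}) and
(\ref{eq:rho}), the integration replaces $\delta(x-y)$ by $\sgn y$, with
$\sgn0=0$. With $\sigma_i=\sgn x_i$, the required differences are
\begin{align}
&\sgn[x_1,zx_1,zx_2]=-\frac{\sigma_1-\sigma_2}{zx_g(x_1-zx_2)},\qquad
\sgn[0,x_1,zx_g]=\frac1{zx_g}\Big(\frac{\sigma_1-\sigma_g}{x_1-zx_g}-\frac{\sigma_1}{x_1}\Big),
\nonumber\\
&\sgn[0,x_1,x_2]+\sgn[0,x_2,-x_g]=\frac{\sigma_1-\sigma_2-\sigma_g}{x_1x_g}.
\end{align}
The $z$ integrals follow from $H_1=4-2L$, $H_2=3-L$, and
$H(y)=y\int_0^1dz\,\chi(z)/(1-zy)$. The result is
\begin{align}
\int_0^1dx\,\Big(\frac23F_{LT}-F_{LL}\Big)
=\frac13\sum_qe_q^2\int dx_1dx_2\,(k_0+a_sk_1)\,\cG(x_1,x_2),
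\label{eq:BC}
\end{align}
where
\begin{align}
k_0={}&-\frac{\sigma_1-\sigma_2}{x_g^2},
\nonumber\\
k_1={}&\big[C_F+(3-L)\kappa_g\big]k_0
+2\kappa_g\frac{\sigma_1-\sigma_2}{x_2x_g}\ln\frac{x_1}{x_g}
\nonumber\\
&+\kappa_q\Big\{(1-L)\frac{\sigma_2+\sigma_g}{x_1x_g}
+(\sigma_1-\sigma_g)\Big[\frac{3-L}{x_2x_g}-\frac{H(x_g/x_1)}{x_g^2}\Big]\Big\}.
\end{align}
The logarithms are real wherever their prefactors are nonzero.

Equation (\ref{eq:BC}) is the BC-like sum rule at NLO. Its right-hand side
contains no twist-2 term, so the sum rule of Ref.\,\cite{KK} for the twist-2
part survives the radiative corrections. It does not extend to the full
function. At tree level, only the quark-antiquark region $x_1x_2<0$
contributes to the violation. At one loop, the quark region contributes as
well. In particular, for $0<x_2<x_1$ we have
\begin{align}
k_0=0,\qquad k_1=-\frac{1-L}{N_c\,x_1x_g}.
\end{align}
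Suppose that $\cG$ is supported in this region at some scale. The full
$f_{LT}^+$ then satisfies the BC-like sum rule at that scale. However, the
left-hand side of Eq.\,(\ref{eq:BC}) is independent of $\mu$, which implies
\begin{align}
\frac{d}{d\ln\mu^2}\int_0^1dx\,f_{LT}^{+\,\rm(HT)}(x)
=\frac{a_s}{N_c}\int dx_1dx_2\,\frac{\cG(x_1,x_2)}{x_1x_g}.
\end{align}
This is nonzero in general. The situation differs from that of $g_2$, for
which the first moment belongs to the sequence of odd $N$ selected by
crossing, and the BC sum rule holds at one loop \cite{JLOS}. Note also that
$k_1$ behaves as $1/|x_g|$ near $x_g=0$. If $\cG$ does not vanish there, the
integral in Eq.\,(\ref{eq:BC}) need not converge.

We have not calculated the one-loop graphs in which both photons couple to a
closed quark loop. They give an additional flavor-singlet term, which
involves gluon operators including the gluon transversity. It has to be
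added to Eqs.\,(\ref{eq:WW}) and (\ref{eq:BC}) for a complete NLO analysis
of deuteron data. The open-line contribution obtained here is the same for
every flavor.

\section{Summary}
\label{sec:sum}

We calculated the one-loop coefficients of the nonsinglet twist-3 operators
of every spin in the symmetric part of the hadron tensor. They give the
structure function $F_{LT}$ of a spin-1 hadron in closed form,
Eq.\,(\ref{eq:FLT}). The WW-like relation and the BC-like sum rule were
thereby extended to relations between observables at NLO,
Eqs.\,(\ref{eq:WW}) and (\ref{eq:BC}), with explicit three-parton terms. The
same graphs reproduce the known coefficient functions of $F_2$ and $g_2$.
The correction to the lowest twist-3 moment is more than twice the twist-2
one, so it should be taken into account when $f_{LT}$ is extracted at JLab
energies.

\end{document}
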